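\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\enc}{enc}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\LOOKUP}{\mathsf{LOOKUP}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\F}{\mathbb{F}}

\title{The Cost of Advice in CNF Encodings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krapivin, Przybocki, and Subercaseaux proved that a boolean function computed in nondeterministic time $t$, reading $b$ bits of an $m$-bit advice string, has a CNF encoding with $\Ot(t+\sqrt{mb})$ clauses. We improve this to $\Ot(t)+O(\sqrt{ms})$, where $s\le b$ is the number of contiguous intervals of advice that are read. The advice term thus loses its logarithmic factors, and it shrinks polynomially when the advice is read in long runs. We also prove a nearly matching lower bound: for almost every table of $m$ bits and every $b\le m$, checking $b$ entries takes $\Omega(\sqrt{mb/\lg(2b)})$ clauses, whereas counting formulas gives only $\Omega(\sqrt m)$. The logarithm in this lower bound cannot be removed in general, since a second encoding achieves $\Ot(t)+\sqrt{mb/\lg m}\cdot\polylog(m/b)$ clauses. As an application, the worst-case number of clauses needed to recognize the Hamiltonian cycles of an $n$-vertex graph, given as lists of vertices, lies between $\Omega(n^{3/2}/\sqrt{\lg n})$ and $O(n^{3/2})$.
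\end{abstract}

\section{Introduction}

How many clauses does it take to consult a table? The question arises whenever a reduction to satisfiability hard-wires some data, such as the edges of a graph, and the formula has to look up entries at addresses chosen by the solver. We study it in the framework of Krapivin, Przybocki, and Subercaseaux~\cite{KPS}.

\begin{definition}[Encoding]
A CNF formula $\varphi(\vec x,\vec y)$ \emph{encodes} $f\colon\bits^n\to\bits$ if $f(\vec x)=1$ holds exactly when $\varphi(\vec x,\vec y)$ is true for some $\vec y$. We call $\vec x$ the \emph{input} variables and $\vec y$ the \emph{auxiliary} variables. The least number of clauses in an encoding of $f$ is $\enc(f)$. Clauses may have any width.
\end{definition}

Robson's form of the Cook--Levin theorem~\cite{Robson} turns a nondeterministic RAM running in time $t$ into an encoding with $O(t\lg t)$ clauses. The main theorem of~\cite{KPS} extends this to nondeterministic RAMs with advice (ANRAMs). If such a machine evaluates $f$ in time $t\ge n$ and reads at most $b$ of its $m$ advice bits, then\footnote{We write $\lg$ for $\log_2$, $\Ot(g)$ for $O(g\polylog g)$, and $[m]$ for $\{0,\dots,m-1\}$.}
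\begin{equation}\label{eq:kps}
    \enc(f)=\Ot\bigl(t+\sqrt{mb}\bigr).
\end{equation}

Counting formulas shows that $\Omega(\sqrt m)$ clauses can be necessary, but it does not explain the factor $\sqrt b$. That factor matters: by~\cite[Section~1.1]{KPS}, every $f$ with $\enc(f)=\Omega(n)$ has an ANRAM with $t+\sqrt m=\Ot(\enc(f))$, so without it \eqref{eq:kps} would characterize encoding complexity. In this paper, we improve \eqref{eq:kps} and determine the worst-case cost of advice up to a factor of $O(\sqrt{\lg(2b)})$.

\subsection{Our results}

Say that a computation makes $s$ \emph{seeks} if the advice positions it reads form a union of at most $s$ intervals. Our first result is that the advice term depends only on the number of seeks, and that it needs no logarithmic factors.

\begin{theorem}\label{thm:seeks}
Suppose that an ANRAM with $m$ bits of advice evaluates $f\colon\bits^n\to\bits$ in time $t\ge n$ with $s$ seeks. Then
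\[
    \enc(f)=\Ot(t)+O\bigl(\sqrt{ms}\bigr).
\]
Given the advice, the encoding can be built in deterministic time polynomial in $t+m$.
\end{theorem}

A computation that reads $b$ bits makes at most $b$ seeks, so Theorem~\ref{thm:seeks} implies \eqref{eq:kps}. It can be polynomially stronger. Consider a machine that reads $m^{1/3}$ intervals of length $m^{1/3}$ in time $\Ot(m^{2/3})$. Theorem~\ref{thm:seeks} gives $\Ot(m^{2/3})$ clauses. The bound \eqref{eq:kps} gives $\Ot(m^{5/6})$, as does fetching each interval separately with the block lemma of~\cite[Section~5.1]{KPS}.

Our second result shows that the square root of the number of accesses is necessary. For a table $A\in\bits^m$, where $m$ is a power of two, define
\[
    \LOOKUP_{A,b}(i_1,a_1,\dots,i_b,a_b)=1\iff A[i_j]=a_j\text{ for all }j.
\]
The addresses $i_j$ are written in binary. An ANRAM with advice $A$ evaluates this function in time $b\polylog m$, reading at most $b$ bits.

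\begin{theorem}\label{thm:lower}
Let $m$ be a power of two. A $1-o(1)$ fraction of the tables $A\in\bits^m$ satisfy
\[
    \enc(\LOOKUP_{A,b})\ge\frac1{32}\sqrt{\frac{mb}{\lg(2b)}}\qquad\text{for all }1\le b\le m.
\]
\end{theorem}

Taking $b\approx\sqrt m$ rules out a bound of $\Ot(t+\sqrt m\,b^{1/2-\varepsilon})$ for every $\varepsilon>0$. In particular, $t+\sqrt m$ does not characterize encoding complexity. Since $\LOOKUP_{A,b}$ is a conjunction of $b$ copies of one function, the mass-production lemma of~\cite[Section~3.2]{KPS} is also optimal up to logarithmic factors.

Theorems~\ref{thm:seeks} and~\ref{thm:lower} suggest that the advice term should be exactly $\Theta(\sqrt{mb})$. Our third result shows that this is false.

\begin{theorem}\label{thm:below}
There is a constant $c$ with the following property. If an ANRAM with $m\ge2$ bits of advice evaluates $f\colon\bits^n\to\bits$ in time $t\ge n$ and reads at most $b$ of them, where $1\le b\le m$, then
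\[
    \enc(f)=\Ot(t)+O\left(\sqrt{\frac{mb}{\lg m}}\cdot\lg^c\frac{2m}{b}\right).
\]
\end{theorem}

For $\LOOKUP_{A,b}$, the term $\Ot(t)$ is negligible once $m/b$ exceeds a fixed power of $\lg m$. The three theorems therefore combine as follows.

\begin{corollary}\label{cor:lookup}
There is a constant $c$ such that, for almost every $A\in\bits^m$ and all $1\le b\le m/\lg^cm$,
\[
    \Omega\left(\sqrt{\frac{mb}{\lg(2b)}}\right)\le\enc(\LOOKUP_{A,b})\le O\left(\sqrt{mb}\cdot\min\left\{1,\frac{\lg^c(m/b)}{\sqrt{\lg m}}\right\}\right).
\]
\end{corollary}

For bounded $b$, the answer is $\Theta(\sqrt{mb})$. At the other end of the range, it is $\sqrt{mb/\lg m}$ up to a power of $\lg\lg m$. Throughout, the cost per lookup is $\sqrt{m/(b\lg m)}$ up to a factor polylogarithmic in that cost. We do not determine the exact order in between: for $b=\sqrt m$, a gap of $\sqrt{\lg m}$ remains. Also, our hard functions have about $b\lg m$ inputs, so we leave open whether the bound can be improved when $n$ is much smaller than $b$.

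\subsection{Applications}

We revisit two graph problems from~\cite[Section~1.2]{KPS}. Fix a graph $G$ on $n$ vertices. The function $\mathsf{CLIQUE}_{G,k}$ takes $k\ge2$ vertices in binary and tests whether they are pairwise adjacent. The bound obtained there is $\Ot(k\sqrt{|E(G)|}\lg n)$.

\begin{corollary}
If $G$ has degeneracy $\delta\ge1$, then $\enc(\mathsf{CLIQUE}_{G,k})=O(\sqrt{k|E(G)|\lg n})+k\delta\polylog n$.
\end{corollary}
\begin{proof}
If $k>\delta+1$, the function is constant. Otherwise, orient the edges so that all outdegrees are at most $\delta$. The advice lists the arcs sorted by tail, so $m=O(|E(G)|\lg n)$. The machine guesses and reads $k$ runs of at most $\delta$ consecutive arcs, and it accepts if every pair of input vertices appears among these arcs. It makes $k$ seeks and takes time $k\delta\polylog n$. Apply Theorem~\ref{thm:seeks}.
\end{proof}

Up to logarithmic factors, this is never worse than the earlier bound, because $\delta\le\sqrt{2|E(G)|}$. It saves a factor of $\sqrt k$ when $\delta\le\sqrt{|E(G)|/k}$.

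The function $\HC_G$ takes $n$ vertices in binary and tests whether they trace a Hamiltonian cycle of $G$. Here the bound of~\cite{KPS} is $\Ot(\sqrt{n|E(G)|})$. We show in Section~\ref{sec:hc} that it is optimal up to logarithmic factors.

\begin{corollary}\label{cor:hc}
Every $n$-vertex graph has $\enc(\HC_G)=O(n^{3/2})$. For every integer $D$ with $\lg^4n\le D\le n/4$, some $n$-vertex graph with $\Theta(nD)$ edges has $\enc(\HC_G)=\Omega(\sqrt{n|E(G)|/\lg n})$.
\end{corollary}

\subsection{Related work}

The closest work is~\cite{KPS}. Besides \eqref{eq:kps}, it shows that a single lookup costs $\Theta(\sqrt m)$ clauses in the worst case, even if it returns a block of $\sqrt m$ bits. To our knowledge, \eqref{eq:kps} was the best upper bound for many lookups, and no lower bound beyond $\Omega(\sqrt m+b\lg m)$ was known. For ordinary circuits, the study of many simultaneous evaluations goes back to Uhlig~\cite{Uhlig}.

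Spreading a table over buckets along an expander is a familiar way to serve parallel requests; see Upfal and Wigderson~\cite{UW} and the batch codes of Ishai, Kushilevitz, Ostrovsky, and Sahai~\cite{IKOS}. Storing code symbols in place of copies is Rabin's information dispersal~\cite{Rabin}. Theorem~\ref{thm:seeks} combines these ideas with the lossless expanders of Capalbo, Reingold, Vadhan, and Wigderson~\cite{CRVW}. We handle sparse vectors with concentrators~\cite{Pinsker}, which play a role similar to grid compression in~\cite{KPScard}.

The proof of Theorem~\ref{thm:lower} starts from the idea behind Schuler's width reduction~\cite{Schuler}: either a clause can be shortened, or many variables can be fixed. Its extremal choice resembles the extraction of a spread family in~\cite{ALWZ}, and its final step is a compression argument in the style of cell sampling~\cite{PTW,Larsen}. Theorem~\ref{thm:below} uses the superimposed codes of Kautz and Singleton~\cite{KS}. It also certifies by counting that nothing was omitted, as in the Immerman--Szelepcs\'enyi theorem~\cite{Imm,Sze}.

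\section{Technical Overview}

\subsection{Reading intervals}

The proof of \eqref{eq:kps} hashes the queries into $O(b)$ slots, each with its own encoding. An entry is stored in polylogarithmically many slots, together with its address. Hashing whole pages of advice in this way would replace $b$ by $s$, but it would keep the logarithmic losses.

We instead store each page once, under a code of rate $1/2$, and scatter the code symbols over buckets. A single variable activates all symbols of a page. A wide clause then asks whether some active page has a given bit in a given bucket. If only one active page reaches that bucket, the answer concerns that page. By expansion, three quarters of the active pages have enough such buckets to be decoded. The others are passed to the same construction for $s/4$ seeks, which is half as large. The sizes therefore form a geometric series.

\subsection{The lower bound}

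A formula with $q$ clauses and $O(q)$ variables can have about $q^2$ literal occurrences, which is why counting stops at $\sqrt m$. We show that if the formula can check $b$ entries at once, then $O(q^2/b)$ of its occurrences already determine a quarter of the table. These can be described with $O(\lg(2b))$ bits each, which gives Theorem~\ref{thm:lower}.

A literal far down a clause is needed only when all earlier literals are false. If this is compatible with many queries, we can fix those earlier literals to false and give up one of the $b$ queries. When each such step fixes a large multiple of $q/b$ variables, the variables run out before the queries do. So the process stops at a point where most clauses need only $O(q/b)$ literals.

\subsection{Storing words in the wiring}

To approach the lower bound, a literal occurrence must carry nearly $\lg b$ bits. We store a word of this length in the choice of the clauses in which certain variables occur. The difficulty is that a clause does not report which variable satisfied it. We therefore send the claim to be checked along the wires, as a message of $O(\lg(m/b))$ bits. The clauses that receive the message correspond to a known word, so the claim can be tested there without identifying its sender. A global count ensures that no message is ignored.

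\section{Encoding Computations with Few Seeks}

In this section, we prove Theorem~\ref{thm:seeks}.

\subsection{Machines and checkers}

As in~\cite{KPS,Robson}, our RAMs are nondeterministic, have programs of constant size, and use the logarithmic cost measure. An ANRAM may also read any bit of a fixed string $A\in\bits^m$ by its address. It evaluates $f$ within given resource bounds if it accepts no input in $f^{-1}(0)$ and has an accepting computation within those bounds on each input in $f^{-1}(1)$. We use Robson's theorem in the form stated in~\cite[Section~3]{KPS}.

\begin{theorem}[Robson~\cite{Robson}]\label{thm:robson}
A function on $n$ bits that a RAM evaluates in time $T\ge n$ has an encoding with $O(T\lg T)$ clauses, constructible in deterministic time polynomial in $T$.
\end{theorem}

This covers machines that read no advice, so we may assume $1\le s\le b\le\min\{t,m\}$.

Our formulas are conjunctions of encodings that share some variables and otherwise have disjoint auxiliary variables. When we say that a RAM checks a condition, we add the encoding from Theorem~\ref{thm:robson}. Parameters and fixed strings are given to the RAM as extra inputs, which are then replaced by constants. A condition computed by a circuit with $g$ gates of fan-in two costs $O(g)$ clauses~\cite{Tseitin}. A \emph{list of capacity $L$} consists of $L$ fields of fixed width, each of which may be flagged as blank.

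\begin{definition}[Checker]
A \emph{claim} is a pair $(i,a)\in[m]\times\bits$, and it is \emph{true} if $A[i]=a$. A \emph{checker} is a CNF formula whose input is a list of claims, and which is satisfiable on an input only if all its claims are true. It \emph{verifies} a set $I\subseteq[m]$ if it is satisfiable on a list of the claims $(i,A[i])$, $i\in I$.
\end{definition}

A checker need not accept every true list. It is enough that several checkers can share the work.

\begin{lemma}\label{lem:simulate}
Let an ANRAM with advice $A$ evaluate $f$, and let $t\ge n$. Take checkers with $Q$ clauses and capacity $L$ in total. Suppose that every $\vec x\in f^{-1}(1)$ has an accepting computation of time at most $t$ whose advice positions can be divided among the checkers so that each verifies its part. Then $\enc(f)\le Q+(t+L)\polylog(m+t+L)$.
\end{lemma}
\begin{proof}
Make the lists auxiliary, and take the conjunction of the checkers. A RAM reads $\vec x$ and the lists, stores the claims in an array, and simulates the ANRAM for time $t$. It answers advice queries from the array, rejecting if a position is missing, and it checks that the simulation accepts. The checkers force all answers to be correct, so only inputs in $f^{-1}(1)$ are accepted. By hypothesis, all of these are.
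\end{proof}

\subsection{Proof of Theorem~\ref{thm:seeks}}

The main step is a checker that serves most of any $s$ pages.

\begin{lemma}\label{lem:round}
Let $s\le m$ be powers of four, and cut $A$ into \emph{pages} of $w:=\sqrt{m/s}$ bits. There is a positive integer $\sigma=O(w^{1/4})$ such that the following holds when each page is cut into \emph{stripes} of $\sigma$ bits, the last possibly shorter. For every integer $h$ with $s\le h\le m$, there is a checker of capacity $h\sigma$ with
\[
    O(\sqrt{ms})+h\sigma\polylog m
\]
clauses and the following property. Every set $S$ of at most $s$ pages has a subset $S'$ with $|S\setminus S'|\le s/4$ such that the checker verifies every set of positions contained in at most $h$ stripes of pages of $S'$. The checker can be built in deterministic time polynomial in $m$.
\end{lemma}

We first deduce the theorem, and we prove the lemma in Section~\ref{sec:round}.

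\begin{proof}[Proof of Theorem~\ref{thm:seeks}]
Pad $m$ to a power of four, and let $s_0$ be the least power of four with $s_0\ge4(s+t^2/m)$. If $s_0>m$, then $m=O(t)$, and we give the whole advice to a RAM as a fixed string. So assume $s_0\le m$. Then $t\le m$, and
\[
    s_0=O(t),\qquad\sqrt{ms_0}=O(\sqrt{ms}+t).
\]

Put $M:=m/s_0$. For each \emph{round} $j=0,\dots,\log_4s_0$, apply Lemma~\ref{lem:round} with $s_j:=s_0/4^j$. The pages have length $w_j=2^j\sqrt M$, and the stripes have some length $\sigma_j=O(w_j^{1/4})$. We choose
\[
    h_j:=\min\bigl\{\lceil t/\sigma_j\rceil+2s_0,\ s_j\lceil w_j/\sigma_j\rceil\bigr\},
\]
which lies between $s_j$ and $m$.

We check the hypothesis of Lemma~\ref{lem:simulate}. Consider an accepting computation that reads at most $s$ intervals of total length at most $t$. Cut these at the page boundaries of round $0$. This leaves at most $2s+t/w_0\le s_0$ intervals, each inside one page. Suppose that the intervals not assigned before round $j$ lie in a set $S$ of at most $s_j$ pages of that round. Assign to round $j$ those that lie in pages of $S'$. They meet at most $h_j$ stripes, because an interval of length $\ell$ meets at most $\ell/\sigma_j+2$ stripes and a page has $\lceil w_j/\sigma_j\rceil$ stripes. So the checker of round $j$ verifies them. The other intervals lie in at most $s_j/4$ pages, each contained in one page of the next round. In the last round $s_j=1$, so nothing is left over.

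It remains to count clauses. The terms $O(\sqrt{ms_j})$ sum to $O(\sqrt{ms_0})$. Bounding a minimum by a geometric mean gives
\[
    h_j\sigma_j=O\bigl(t+\min\{s_0\sigma_j,s_jw_j\}\bigr)=O\bigl(t+s_02^{-j}w_j^{5/8}\bigr)=O\bigl(t+s_0M^{5/16}\bigr).
\]
By Lemma~\ref{lem:simulate}, we obtain $O(\sqrt{ms_0})+(t+s_0M^{5/16})P$ clauses for some $P=\polylog m$. Comparing $M^{3/16}$ with $P$ shows that $M^{5/16}P\le\sqrt M+P^{8/3}$. The total is therefore $O(\sqrt{ms})+t\polylog m$. The last term is $\Ot(t)$ if $m\le t^4$, and it is $O(\sqrt m)$ otherwise. Every part of the formula is built in deterministic polynomial time.
\end{proof}

\subsection{Encoding sparse vectors}

We use the following explicit expanders twice.

\begin{lemma}[Capalbo, Reingold, Vadhan, and Wigderson~{\cite[Section~7]{CRVW}}]\label{lem:crvw}
For all integers $1\le s\le N$, there are a power of two $d\ge2$ with $\lg d=O((\lg\lg(4N/s))^3)$, an integer $B=O(sd)$, and a map $\Gamma\colon[N]\times[d]\to[B]$, computable in time $\polylog N$, such that
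\[
    |\Gamma(S\times[d])|\ge\tfrac{15}{16}\,d\,|S|\qquad\text{for all }S\subseteq[N]\text{ with }|S|\le s.
\]
\end{lemma}

We need only the consequence $d=O((N/s)^{1/8})$.\footnote{The result is stated in~\cite{CRVW} for lossless conductors. These map $\nu$ bits to $\nu-\tau$ bits with error $\varepsilon$ and seed length $\lg d=O(\lg^3(\tau/\varepsilon))$, for min-entropy up to $\nu-\tau-\lg d-\lg(1/\varepsilon)-O(1)$. Take $\varepsilon=1/16$, $\tau=\lceil\lg(2N/s)\rceil$, and the least $\nu$ for which this threshold is at least $\lg s$. Then discard all but $N$ left vertices.} The first use lets a RAM work with a long sparse vector while paying logarithmic factors only for its nonzero entries.

\begin{lemma}\label{lem:support}
Let $N\ge2$ and $r\ge1$. The condition that the entries of a list of capacity $r$ form the support of $\vec z\in\bits^N$ has an encoding with $O(N)+r\polylog(Nr)$ clauses. It can be built in deterministic time polynomial in $N+r$.
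\end{lemma}
\begin{proof}
Fix a large constant $K$. For $N'\ge Kr$, apply Lemma~\ref{lem:crvw} to $N'$ left vertices with $s=\lfloor N'/K\rfloor$. The resulting bipartite graph has $O(N')$ edges and $O(N'K^{-7/8})\le N'/2$ right vertices. By Hall's theorem, any $r$ left vertices can be matched to distinct right vertices.

Cut $\vec z$ into $\lceil N/g\rceil$ groups of at most $g:=\lceil\lg N\rceil$ bits. Start with a layer that has one vertex per group. Add further layers using the graphs above, until a layer has fewer than $Kr$ vertices. The network has $O(N/g)$ vertices and edges.

Give each vertex a register of $O(g)$ variables. A register in the first layer is blank if its group is zero, and otherwise holds the index and contents of its group. For every two consecutive layers, we require each nonblank register in either layer to equal a neighboring register in the other. These conditions have a circuit of size $O(N)$, and they force all layers to hold the same set of nonblank values. If $\vec z$ has at most $r$ ones, they can be satisfied by moving the values along matchings. Finally, a RAM compares the last layer with the list in time $r\polylog(Nr)$.
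\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}\label{sec:round}

\begin{proof}
There are $N:=sw=\sqrt{ms}$ pages. Take $\Gamma\colon[N]\times[d]\to[B]$ from Lemma~\ref{lem:crvw}, so $d=O(w^{1/8})$ and $B=O(sd)$. Put $\sigma:=(d/2)\lg d=O(w^{1/4})$. Identify the field $\F_d$ with $[d]$ and with $\bits^{\lg d}$. Stripe $p$ of page $x$, padded with zeros, is then the coefficient vector of a polynomial $F_{x,p}$ over $\F_d$ of degree less than $d/2$.

Introduce a variable $z_x$ for each page. For each $y\in[B]$, stripe index $p$, bit index $\ell\in[\lg d]$, and $a\in\bits$, introduce a variable $u_{y,p,\ell,a}$ and the clause
\begin{equation}\label{eq:wide}
    \overline{u_{y,p,\ell,a}}\ \lor\bigvee_{\substack{(x,r):\ \Gamma(x,r)=y\\ F_{x,p}(r)_\ell=a}}z_x.
\end{equation}
There are $2B\lceil w/\sigma\rceil\lg d=O(s(w+\sigma))=O(N)$ such variables and clauses. By Lemma~\ref{lem:support}, we make the support $S$ of $\vec z$ available as a list of capacity $s$, and the support of $\vec u$ as a list of capacity $h\sigma$.

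Call a pair $(x,r)\in S\times[d]$ \emph{private} if no other pair in $S\times[d]$ has the same image under $\Gamma$. A RAM reads the two support lists and the list of claims, and it proceeds as follows.
\begin{enumerate}
    \item It evaluates $\Gamma$ on $S\times[d]$ and finds the private pairs by sorting.
    \item It guesses at most $h$ triples $(x,p,F)$, where $x\in S$, $p$ is a stripe index, and $\deg F<d/2$.
    \item For each triple, it guesses $d/2$ distinct values $r$ such that $(x,r)$ is private. It checks that $u_{\Gamma(x,r),p,\ell,F(r)_\ell}$ is true for all these $r$ and all $\ell$.
    \item It checks that each claim lies in one of the guessed stripes and agrees with the coefficients of the guessed polynomial.
\end{enumerate}
A polynomial of degree less than $d$ can be evaluated on all of $\F_d$ in time $\Ot(d)$~\cite[Chapter~10]{GG}. Since $sd\le2h\sigma$, the RAM takes time $h\sigma\polylog m$. This gives the stated number of clauses and the construction time.

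Suppose that the formula is satisfied, and consider a triple $(x,p,F)$ and a value $r$ from step~3. For each $\ell$, clause~\eqref{eq:wide} provides a pair $(x',r')\in S\times[d]$ with $\Gamma(x',r')=\Gamma(x,r)$ and $F_{x',p}(r')_\ell=F(r)_\ell$. As $(x,r)$ is private, $(x',r')=(x,r)$. Hence $F$ and $F_{x,p}$ agree at $d/2$ points, so they are equal. All claims are therefore true, and the formula is a checker.

Now let $S$ be any set of at most $s$ pages. If $\nu$ pairs are not private, then $|\Gamma(S\times[d])|\le d|S|-\nu/2$, so $\nu\le d|S|/8$. Thus at most $|S|/4$ pages have more than $d/2$ pairs that are not private. Let $S'$ consist of the other pages of $S$. Given at most $h$ stripes of pages in $S'$, let $\vec z$ have support $S$, guess the correct polynomials, and set to true exactly the at most $h\sigma$ variables inspected in step~3. Then every clause~\eqref{eq:wide} holds, and the RAM accepts any list of true claims within these stripes.
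\end{proof}

\section{Lower Bounds}

In this section, we prove Theorem~\ref{thm:lower} and Corollary~\ref{cor:hc}.

\subsection{Thinning a formula}

A \emph{thinning} of a CNF formula $\varphi$ is obtained by deleting literals from its clauses. Every assignment that satisfies a thinning also satisfies $\varphi$. Write $\|\varphi\|$ for the number of literal occurrences in $\varphi$.

\begin{lemma}\label{lem:thin}
Let $\varphi$ have at most $q$ clauses over $v\ge1$ variables, and associate a set $P(\tau)\subseteq[m]$ with each assignment $\tau$. Let $b\ge1$ be an integer. Suppose that, with probability at least $2^{-b/2}$, a uniformly random sequence in $[m]^b$ is contained in $P(\tau)$ for some $\tau\models\varphi$. Then $\varphi$ has a thinning $\varphi'$ with
\[
    \|\varphi'\|\le4q+\frac{24qv}{b}\qquad\text{and}\qquad\Bigl|\bigcup_{\tau\models\varphi'}P(\tau)\Bigr|\ge\frac m4.
\]
\end{lemma}
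\begin{proof}
For a set $Z$ of literals, let $\mathcal W(Z)$ be the set of assignments that satisfy $\varphi$ and make every literal of $Z$ false. Let $p_r(Z)$ be the probability that a uniformly random sequence in $[m]^r$ is contained in $P(\tau)$ for some $\tau\in\mathcal W(Z)$. Put $k:=4v/b$, and choose $Z$ and $0\le r\le b$ to maximize
\[
    p_r(Z)\cdot2^{\,r+|Z|/k}.
\]
The choice $Z=\emptyset$, $r=b$ shows that the maximum is at least $2^{b/2}$. In particular, $p:=p_r(Z)$ is positive. So $Z$ contains no complementary literals, and $|Z|/k\le v/k=b/4$. It follows that $r\ge1$. By maximality, every set $T$ of literals disjoint from $Z$ satisfies
\begin{equation}\label{eq:max}
    p_{r-1}(Z\cup T)\le2^{1-|T|/k}\,p.
\end{equation}

Choose $J\in[m]^{r-1}$ uniformly at random, and define
\[
    \mathcal W_J:=\{\tau\in\mathcal W(Z):J\text{ is contained in }P(\tau)\},\qquad c(J):=\frac1m\Bigl|\bigcup_{\tau\in\mathcal W_J}P(\tau)\Bigr|.
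\]
Appending one more random element to $J$ shows that $\mathbb E[c(J)]=p$. By \eqref{eq:max} with $T=\emptyset$, we have $\Pr[c(J)>0]\le2p$. Hence the values $c(J)<1/4$ contribute at most $p/2$ to the expectation, and
\begin{equation}\label{eq:good}
    \Pr[c(J)\ge1/4]\ge p/2.
\end{equation}

Fix an order of the literals in each clause. Let $\varphi_J$ be the thinning that keeps an occurrence exactly when it is the first true literal of its clause under some $\tau\in\mathcal W_J$. Every assignment in $\mathcal W_J$ satisfies $\varphi_J$, and no literal of $Z$ is kept.

Consider an occurrence of a literal outside $Z$. Let $T$ be the set of literals outside $Z$ that precede it in its clause. If the occurrence is kept, then $J$ is contained in $P(\tau)$ for some $\tau\in\mathcal W(Z\cup T)$. By \eqref{eq:max}, this has probability at most $2^{1-|T|/k}p$. Within one clause, different occurrences of this kind have different values of $|T|$. Using $1/(1-e^{-x})\le1+1/x$ for $x>0$, we get
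\[
    \mathbb E\,\|\varphi_J\|\le2qp\sum_{j\ge0}2^{-j/k}\le2qp\left(1+\frac k{\ln2}\right).
\]
Together with \eqref{eq:good}, this yields a sequence $J$ with $c(J)\ge1/4$ and $\|\varphi_J\|\le4q(1+k/\ln2)\le4q+24qv/b$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We now count thinnings. We use the fact that every function $f$ has an encoding with $\enc(f)$ clauses and at most $\enc(f)$ auxiliary variables~\cite[Section~4.6]{KPS}.

\begin{lemma}\label{lem:count}
Let $1\le b\le n$. For each $A\in\bits^m$, let $f_A$ be a function on $n$ bits. Associate with each input $\vec x$ a set $\pi(\vec x)$ of claims that does not depend on $A$. Suppose that, for every $A$:
\begin{enumerate}[label=(\roman*)]
    \item if $f_A(\vec x)=1$, then all claims in $\pi(\vec x)$ are true for $A$;
    \item with probability at least $2^{-b/2}$, all entries of a uniformly random sequence in $[m]^b$ occur as positions in $\pi(\vec x)$ for a single $\vec x\in f_A^{-1}(1)$.
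\end{enumerate}
Then all but a $2^{-m/8}$ fraction of the tables $A$ satisfy
\[
    \enc(f_A)\cdot\bigl(n+\enc(f_A)\bigr)>\frac{mb}{256\lg(2b)}.
\]
\end{lemma}
\begin{proof}
Let $q\ge0$ be the largest integer with $q(n+q)\le mb/(256\lg(2b))$. Put $v:=n+q$ and $L:=32qv/b$, so that $L\lg(2b)\le m/8$. If $\enc(f_A)\le q$, then $f_A$ has an encoding with at most $q$ clauses over a fixed set of $v$ variables. Apply Lemma~\ref{lem:thin}, letting $P(\tau)$ be the set of positions claimed by the input part of $\tau$. Since $v\ge b$, we obtain a thinning $\varphi'_A$ with at most $L$ occurrences.

This thinning is satisfiable, so it has no empty clause. It is therefore specified by a set of at most $L$ of the $2qv$ pairs of a clause index and a literal. For $b\ge16$, there are at most $(eb/16)^L$ such sets. For $b<16$, there are at most $2^{2qv}\le2^L$. In either case, there are at most $(2b)^L\le2^{m/8}$ possibilities for $\varphi'_A$.

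By (i), every assignment satisfying $\varphi'_A$ makes only true claims. Thus $\varphi'_A$ determines at least $m/4$ positions together with the values of $A$ there. So at most $2^{m/8}\cdot2^{3m/4}$ tables have $\enc(f_A)\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The input of $\LOOKUP_{A,b}$ is a list of $b$ claims and has $n=b(\lg m+1)$ bits. Lemma~\ref{lem:count} applies, with probability $1$ in (ii). By a union bound over $b$, almost every $A$ satisfies its conclusion for all $1\le b\le m$.

It remains to compare $n$ with $q:=\enc(\LOOKUP_{A,b})$, for which we use a sensitivity argument as in~\cite[Section~5.2]{KPS}. For almost every $A$, at least a third of the $\lg m$ addresses of Hamming weight one hold a value different from $A[0]$. Take the input consisting of $b$ copies of $(0,A[0])$, and extend it to a satisfying assignment of an optimal encoding. At least $n/3$ input variables have the property that flipping that variable alone makes the function false. Each of them must supply the only true literal of some clause, so $q\ge n/3$. Hence $4q^2\ge q(n+q)>mb/(256\lg(2b))$.
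\end{proof}

\subsection{Hamiltonian cycles}\label{sec:hc}

\begin{proof}[Proof of Corollary~\ref{cor:hc}]
With the adjacency matrix as advice, $\HC_G$ is evaluated in time $\Ot(n)$ with $n$ seeks. Theorem~\ref{thm:seeks} gives the upper bound.

For the lower bound, put $k:=\lfloor n/(2D+1)\rfloor$. Partition the vertices into sets $H_j$ and $Q_j$, for $j\in[k]$, with $|H_j|=D$ and $D+1\le|Q_j|\le3D+1$. Make $Q_j$ a clique and join it completely to $H_j$. Choose distinct $\alpha_j,\beta_j\in Q_j$, and join $\beta_j$ to $\alpha_{j+1}$, with indices modulo $k$. From the vertex pairs inside the sets $H_j$, choose $2m$ distinct pairs $e_i^0,e_i^1$, for $i\in[m]$, where $m:=\lfloor k\binom D2/2\rfloor=\Theta(nD)$. For $A\in\bits^m$, add the edges $e_i^{A[i]}$ and call the result $G_A$. It has $\Theta(nD)$ edges.

Every matching among the added edges extends to a Hamiltonian cycle. Indeed, it partitions $H_j$ into at most $D$ edges and single vertices. We splice these into different edges of a Hamiltonian path of $Q_j$ from $\alpha_j$ to $\beta_j$, and then concatenate the $k$ paths.

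Let $\pi(\vec x)$ contain $(i,a)$ when the endpoints of $e_i^a$ are cyclically consecutive in $\vec x$. Condition (i) of Lemma~\ref{lem:count} is then immediate. Put $b:=\lfloor m/(8D)\rfloor=\Theta(n)$. An added edge meets fewer than $2D$ added edges, including itself. So $b$ random positions give a matching with probability at least $(1-2Db/m)^b\ge(3/4)^b\ge2^{-b/2}$, which proves (ii). For some $A$, the number $q:=\enc(\HC_{G_A})$ therefore satisfies $q(q+n\lceil\lg n\rceil)=\Omega(n^2D/\lg n)$. Since $D\ge\lg^4n$, this gives $q=\Omega(n\sqrt{D/\lg n})$.
\end{proof}

\section{Encodings Below $\sqrt{mb}$}

In this section, we prove Theorem~\ref{thm:below}. Unlike the previous construction, this one uses the probabilistic method.

Put $M:=m/b$. If $M\le\lg^5m$, then $m=\Ot(t)$. If $\lg M\ge\sqrt{\lg m}$, then $\sqrt{mb}\le\sqrt{mb/\lg m}\cdot\lg M$. Theorem~\ref{thm:seeks} suffices in both cases. So we assume that $m$ is large and $\lg^5m<M<2^{\sqrt{\lg m}}$. Set
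\[
    \lambda:=\lceil\lg b\rceil,\qquad d:=\lceil\lg M\rceil+7,\qquad R:=\bigl\lceil\sqrt{Md/\lambda}\,\bigr\rceil,\qquad\Delta:=\lceil\lg R\rceil+3.
\]
Then $\frac12\lg m\le\lambda\le\lg m$ and $\lg^2m\le R\le M$. Our target for the advice term is $bR\polylog M$.

\subsection{Arranging the advice}

We first store the advice so that different queries can use different rows.

\begin{lemma}\label{lem:rows}
The bits of $A$ can be copied into an array $W$ with $N\le4bR$ rows, each consisting of $R$ words of $\lambda$ bits, so that any set of at most $b$ positions has copies in distinct rows. There is a directory of $O(bR^2)$ bits from which the copies of a position can be located with one seek in time $\polylog m$.
\end{lemma}
\begin{proof}
Cut $A$ into $\lceil m/R\rceil$ segments of $R$ bits, padding the last one. Put $d$ copies of each segment into independent, uniformly random bins among $2b$ bins. For $1\le j\le b$, the probability that some $j$ segments have all their copies within $j$ bins is at most
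\[
    \binom mj\binom{2b}j\left(\frac j{2b}\right)^{jd}\le\left(\frac{e^2M}2\left(\frac j{2b}\right)^{d-2}\right)^j\le8^{-j}.
\]
These probabilities sum to less than $1$. By Hall's theorem, we can fix a placement in which any set of at most $b$ segments has copies in distinct bins.

Split each bin into as few \emph{bands} of at most $R\lambda$ copies as possible. There are at most $2b+\lceil m/R\rceil d/(R\lambda)\le4b$ bands. Write each band as an $R\times R\lambda$ bit matrix whose columns are its segments, padded with zeros, and stack these matrices to form $W$. Given at most $b$ positions, choose copies of their segments in distinct bands. Positions in the same segment then also lie in distinct rows.

The directory lists the bands and columns of the $d$ copies of each segment. It has $O(md\lg m/R)=O(bR\lambda\lg m)=O(bR^2)$ bits.
\end{proof}

Write $W[x,c]\in\bits^\lambda$ for word $c$ of row $x$. A \emph{receiver} is a pair $(c,v)\in[R]\times\bits^\lambda$, and a \emph{mask} is a map $h\colon[N]\to\bits^\lambda$. Under $h$, row $x$ \emph{feeds} the $R$ receivers
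\[
    \bigl(c,\ W[x,c]\oplus h(x)\bigr),\qquad c\in[R].
\]
A set of rows is \emph{light} for $h$ if no receiver is fed by more than $\Delta$ of them.

\begin{lemma}\label{lem:masks}
There are masks $h_1,\dots,h_D$, with $D=O(\lg^2M)$, such that every set of at most $b$ rows can be partitioned into sets $S_0,\dots,S_D$, where $|S_0|\le b/\lambda$ and $S_j$ is light for $h_j$ for each $j\ge1$.
\end{lemma}
\begin{proof}
Fix a set $S$ of $j\le b$ rows, and choose $h$ uniformly at random. A given row of $S$ shares one of its receivers with at least $\Delta$ other rows of $S$ with probability at most $R\binom j\Delta2^{-\lambda\Delta}\le R/\Delta!\le1/4$. Deleting all such rows leaves a light set. So the largest light subset of $S$ has expected size at least $3j/4$. Changing one value $h(x)$ changes this size by at most one. By the bounded differences inequality~\cite{McD}, the size is less than $j/2$ with probability at most $e^{-j/8}$.

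For $j>b/\lambda$, there are at most $(eN/j)^j\le(4eR\lambda)^j$ sets of $j$ rows. Take $\lceil8\ln(12eR\lambda)\rceil=O(\lg M)$ independent masks. With probability at least $1-\sum_{j\ge1}3^{-j}>0$, every set $S$ with $b/\lambda<|S|\le b$ has a subset of size at least $|S|/2$ that is light for one of them. Repeat this list of masks $\lceil\lg\lambda\rceil$ times. Each repetition halves the remaining set, until at most $b/\lambda$ rows are left.
\end{proof}

\subsection{Checking a light set}

\begin{lemma}\label{lem:light}
For every mask $h$, there is a checker of capacity $b$ with $bR\polylog M+b\polylog m$ clauses that verifies every set of at most $b$ positions having copies in distinct rows that form a light set for $h$.
\end{lemma}
\begin{proof}
A \emph{message} is a tuple $(c,\ell,a,\gamma)\in[R]\times[\lambda]\times\bits\times[R\Delta]$, and we call $\gamma$ its \emph{tag}. Messages have $\kappa=O(\lg M)$ bits. Choose a prime $p$ with $\Delta\kappa<p\le2\Delta\kappa$. Regard the bits of a message $\mu$ as the coefficients of a polynomial over $\F_p$, and let $C(\mu)\subseteq\F_p^2$ be its graph. Each graph has $p$ points, and two distinct graphs share fewer than $\kappa$. Hence no $C(\mu)$ is covered by the graphs of $\Delta$ or fewer other messages. This is the Kautz--Singleton code~\cite{KS}, and its length is $p^2=\polylog M$.

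Introduce variables $z_{x,\theta}$ and $u_{\rho,\theta}$ for all rows $x$, receivers $\rho$, and points $\theta\in\F_p^2$. Give each receiver $\rho$ a list $\Lambda_\rho$ of messages, of capacity $\Delta$. The checker imposes four conditions.
\begin{enumerate}[label=(\alph*)]
    \item For each claim $(i,a)$, there is a copy of position $i$, say bit $\ell$ of $W[x,c]$, and a message $\mu_x=(c,\ell,a\oplus h(x)_\ell,\gamma)$ with some tag $\gamma$. The chosen rows are distinct and form a set $S$. The support of $\vec z$ is $\{(x,\theta):x\in S,\ \theta\in C(\mu_x)\}$.
    \item For each receiver $\rho=(c,v)$, the messages in $\Lambda_\rho$ are distinct, and $u_{\rho,\theta}$ is true exactly when $\theta\in C(\mu)$ for some $\mu\in\Lambda_\rho$. Every message $(c',\ell,a',\gamma)\in\Lambda_\rho$ with $c'=c$ satisfies $v_\ell=a'$.
    \item For all $\rho$ and $\theta$, the clause $\overline{u_{\rho,\theta}}\lor\bigvee_{x\text{ feeds }\rho}z_{x,\theta}$ holds.
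    \item The sum $\sum_\rho|\Lambda_\rho|$ is $R$ times the number of claims, that is, $R|S|$.
\end{enumerate}

First, we count clauses. For (a), Lemma~\ref{lem:support} makes the support of $\vec z$ available as a list with $O(Np^2)+b\polylog m$ clauses. An ANRAM then checks (a) in time $b\polylog m$ with $2b$ seeks, using the directory and the table of $h$ as advice. This advice has $O(bR^2+N\lambda)=O(bR^2)$ bits, so Theorem~\ref{thm:seeks} gives $O(bR)+b\polylog m$ clauses. For (b), we use one RAM for each of the $2^\lambda<2b$ words $v$. It is given $v$ as a fixed string and handles all $R$ receivers $(c,v)$. Since $\lambda\le R\le M$, it costs $R\polylog M$ clauses. Condition (c) has at most $2bRp^2$ clauses. Condition (d) counts $O(bR\Delta)$ flags, which takes a circuit of linear size.

Next, suppose that the claims are true and have copies in distinct rows forming a light set $S$. Each row of $S$ shares a receiver with fewer than $R\Delta$ other rows of $S$. We can therefore choose tags greedily so that rows sharing a receiver have different tags. Let $\Lambda_\rho$ consist of the messages $\mu_x$ of the rows $x\in S$ that feed $\rho$. Setting $\vec z$ and $\vec u$ as in (a) and (b) satisfies all four conditions.

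Conversely, suppose that the four conditions hold. We do not assume that $S$ is light. Let $n_\rho$ be the number of rows of $S$ that feed $\rho$, so that $\sum_\rho n_\rho=R|S|$. By (a)--(c), the graph of each message in $\Lambda_\rho$ is covered by the graphs of the messages of these $n_\rho$ rows. If $n_\rho\le\Delta$, then each message in $\Lambda_\rho$ must be one of those messages, so $|\Lambda_\rho|\le n_\rho$. If $n_\rho>\Delta$, then $|\Lambda_\rho|\le\Delta<n_\rho$. Condition (d) now forces $|\Lambda_\rho|=n_\rho\le\Delta$ for every $\rho$. Thus $\Lambda_\rho$ contains $\mu_x$ for every $x\in S$ that feeds $\rho$.

Take a claim $(i,a)$ whose chosen copy is bit $\ell$ of $W[x,c]$. Its message is listed at the receiver $(c,W[x,c]\oplus h(x))$. By (b), we have $W[x,c]_\ell\oplus h(x)_\ell=a\oplus h(x)_\ell$, so $A[i]=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
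Take the checker of Lemma~\ref{lem:light} for each mask from Lemma~\ref{lem:masks}. Add one more checker that verifies every set of at most $b/\lambda$ positions. By Theorem~\ref{thm:seeks}, this one needs $O(\sqrt{mb/\lambda})+b\polylog m$ clauses. By Lemmas~\ref{lem:rows} and~\ref{lem:masks}, any set of at most $b$ positions can be divided among these $O(\lg^2M)$ checkers so that each verifies its part. Lemma~\ref{lem:simulate} gives
\[
    \enc(f)\le bR\polylog M+t\polylog m.
\]
Finally, $bR=O(\sqrt{mb\lg M/\lg m})$ and $m\le b^2\le t^2$, which yields the stated bound.
\end{proof}

\end{document}
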